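\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemm}[Thm]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{Rmk}{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\PH}{\mathcal{PH}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\Ver}{\operatorname{Vert}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Bunching and the Partial Differentiability of Invariant Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pugh, Shub and Wilkinson proved that a bunching inequality makes the unstable bundle of a partially hyperbolic diffeomorphism differentiable along the center bundle. We show that for the $C^2$-generic diffeomorphism their inequality, applied to an iterate, is necessary as well as sufficient. We also find the sharp order to which the bundle has a Taylor expansion along the center at almost every point. Neither result assumes integrability.
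\end{abstract}

\maketitle

\section{Introduction}

The invariant bundles of a partially hyperbolic diffeomorphism are seldom better than H\"older continuous, but they can be much more regular in some directions than in others. Pugh, Shub and Wilkinson \cite{PSW} proved that the unstable bundle is continuously differentiable along the center bundle, integrable or not, whenever a bunching inequality holds. The inequality is what is needed to make a graph transform contract \cite{HPS}. We show that the conclusion needs it too: Theorem A below turns their theorem into an equivalence. We then determine how much regularity is forced at the typical point of a single invariant measure, when no uniform inequality is assumed.

The closest earlier converses concern Anosov systems. Hasselblatt \cite{H} and Hasselblatt and Wilkinson \cite{HW} used obstructions at periodic orbits to show that bunching estimates are typically optimal in several classes of such systems. Xu and Zhang \cite{XZ} showed that excess regularity forces rigidity for certain partially hyperbolic Anosov diffeomorphisms, and Leguil, Xu and Zhang \cite{LXZ} proved a rigidity theorem at the Lipschitz threshold in dimension three. In our setting there may be no periodic orbit at which bunching fails, and center curves may be neither unique nor stable under perturbation. In the positive direction, Wilkinson \cite{W} constructed higher jets along fake center manifolds under uniform higher order bunching and normal hyperbolicity. Nonuniform center bunching was introduced, for the study of ergodicity, by Avila, Bochi and Wilkinson \cite{ABW}.

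\section{Statements of Results}

Let $M$ be a closed Riemannian manifold. We write $T^X_pf$ for the restriction of $T_pf$ to an invariant bundle $X$, and $\m(T)=\norm{T^{-1}}^{-1}$ for the conorm. A continuous invariant splitting $TM=R\oplus S$ is \textbf{dominated} if $\sup_p\norm{T^S_pf^N}/\m(T^R_pf^N)<1$ for some $N\ge1$. The diffeomorphism $f$ is \textbf{partially hyperbolic} if $TM=E^u\oplus E^c\oplus E^s$, where $E^u\oplus E^{cs}$ and $E^{cu}\oplus E^s$ are dominated and an iterate of $Tf$ expands $E^u$ and contracts $E^s$. Fix the dimensions of the three bundles, with $E^u,E^c\neq0$, and let $\PH^r$ be the open set of such $C^r$ diffeomorphisms.

Call $f$ \textbf{bunched} if the inequality of \cite{PSW} holds for some iterate:
\begin{equation}\label{e.bunch}
\sup_p\frac{\norm{T^c_pf^N}}{\m(T^u_pf^N)\,\m(T^c_pf^N)}<1 .
\end{equation}
For an ergodic probability measure $\mu$, let $\lambda^X_{\min}$ and $\lambda^X_{\max}$ be the extreme Lyapunov exponents in the bundle $X$, and put
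$$\Delta(\mu)=\lambda^c_{\max}-\lambda^c_{\min}-\lambda^u_{\min}.$$

Regard $E^u$ as a section $\sigma$ of a Grassmann bundle $G$. As in \cite{PSW}, it is \textbf{$C^1$ along $E^c$} if there is a continuous, fiberwise linear map $H:E^c\to TG$ with $(\sigma\circ\gamma)'=H(\gamma')$ for every $C^1$ arc $\gamma$ tangent to $E^c$. It is \textbf{$L$-Lipschitz along $E^c$} if $d(\sigma\gamma(0),\sigma\gamma(1))\le L\operatorname{length}\gamma$ for all such arcs. The first property implies the second for some $L$.

\begin{ThmA}
For $f\in\PH^2$ the following are equivalent.
\begin{itemize}
\item[(a)] $f$ is bunched.
\item[(b)] $\Delta(\mu)<0$ for every ergodic measure $\mu$.
\item[(c)] For all $g$ in a $C^2$ neighborhood of $f$, $E^u(g)$ is $C^1$ along $E^c(g)$, with derivative bounded independently of $g$.
\item[(d)] For some $L$ and all $g$ in a $C^2$ neighborhood of $f$, $E^u(g)$ is $L$-Lipschitz along $E^c(g)$.
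\end{itemize}
For $f$ in a residual subset of $\PH^2$, they are also equivalent to
\begin{itemize}
\item[(e)] $E^u(f)$ is Lipschitz along $E^c(f)$.
\end{itemize}
\end{ThmA}

The new assertions are that (d), and generically (e), imply (a). They include the borderline case $\max_\mu\Delta(\mu)=0$. Some robustness or genericity is needed, since a toral automorphism has smooth bundles whether or not it is bunched. Applying the theorem to $f$ and $f^{-1}$ shows that, generically and up to an iterate, the center bunching condition of \cite{BW} holds exactly when $E^u$ and $E^s$ are both $C^1$ along $E^c$.

Theorem A is set in the differentiability class of \cite{PSW}. In higher classes we prove the converse under an additional hypothesis and away from the borderline. The bundle $E^{cu}$ is \textbf{weakly integrable} \cite{BBI} if every point lies on a complete immersed $C^1$ manifold without boundary whose tangent bundle is $E^{cu}$. This holds if $f$ is dynamically coherent, or if $E^s=0$.

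\begin{ThmB}
Let $3\le r\le\infty$. Every $f$ in a residual subset of $\PH^r$ has the following property. If $E^{cu}$ is weakly integrable and $\Delta(\mu)>0$ for some ergodic measure $\mu$, then $E^u$ is not Lipschitz along $E^c$.
\end{ThmB}

Finally we drop uniform bunching and pass to all orders. For a continuous bundle $E\subset TM$, let $d_E(p,q)\in[0,\infty]$ be the infimum of the lengths of the piecewise $C^1$ paths from $p$ to $q$ tangent to $E$.

\begin{ThmC}
Let $f$ be a $C^{k+1}$ diffeomorphism, $k\ge1$, with a dominated splitting $R\oplus S$. Let $E$ be a continuous invariant bundle and $\mu$ an ergodic measure. Suppose that $r$ is a real number with $0<r\le k$ and
\begin{equation}\label{e.order}
-r\,\lambda^E_{\min}<\lambda^R_{\min}-\lambda^S_{\max}.
\end{equation}
Then for $\mu$-almost every $p$ there is a $C^\infty$ plane field $P$ near $p$ such that
$$d(R_q,P_q)=o\bigl(d_E(p,q)^r\bigr)\qquad\text{as } d_E(p,q)\to0 .$$
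\end{ThmC}

Take $R=E^u$ and $E=E^c$. For $r=1$, the theorem says that if $f$ is $C^2$ and $\Delta(\mu)<0$ for one measure $\mu$, then at $\mu$-almost every point $E^u$ is differentiable along all center arcs, and the derivative is linear in the velocity. If $f$ is $C^\infty$ and $\lambda^c_{\min}\ge0$, there are expansions of every order. No smooth integral manifolds and no higher order normal hyperbolicity are required. In Section~\ref{s.sharp} we show, for every rational $r>0$, that the conclusion can fail at every point when \eqref{e.order} is an equality.

\section{The Graph of $E^u$ as an Attractor}\label{s.attractor}

Let $\pi:G\to M$ be the bundle of planes of dimension $\dim E^u$, with a metric that makes $\pi$ a Riemannian submersion. A $C^2$ diffeomorphism $f$ induces a $C^1$ diffeomorphism $\hat f$ of $G$. For $f\in\PH^2$ put $\sigma_f(p)=E^u_p(f)$ and $\Gamma_f=\sigma_f(M)$. The section $\sigma_f$ depends continuously on $f$ in the $C^1$ topology, as do $E^c$ and $E^s$. The letter $C$ denotes constants that may change from line to line.

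The vertical space $\Ver_{\sigma_f(p)}=\ker T\pi$ is identified with $L(E^u_p,E^{cs}_p)$, and $T\hat f^n$ acts on it by
$$K^n_pX=T^{cs}_pf^n\circ X\circ(T^u_pf^n)^{-1}.$$
Up to bounded factors, $\norm{K_p^n}$ equals $\norm{T^c_pf^n}/\m(T^u_pf^n)$, which decays exponentially. The ratio in \eqref{e.bunch} is submultiplicative, so $f$ is bunched if and only if $\norm{K^n_p}/\m(T^c_pf^n)\to0$ uniformly.

We use the following result \cite[Theorem 5.1]{PSW}. If a $C^2$ diffeomorphism has a dominated splitting $R\oplus S$ and a continuous invariant bundle $E$ with
$$\sup_p\norm{T^S_pf}\big/\bigl(\m(T^R_pf)\,\m(T^E_pf)\bigr)<1,$$
then $R$ is $C^1$ along $E$.

\begin{Lemm}\label{l.psw}
Let $f\in\PH^2$. Let $E=E^u$, or let $E=E^c$ and $f$ be bunched. For all $g$ in a $C^2$ neighborhood of $f$, the section $\sigma_g$ is $C^1$ along $E(g)$, with derivative bounded independently of $g$.
\end{Lemm}

\begin{proof}
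For $N$ large and $g$ near $f$, the quoted result applies to $g^N$, and also $\norm{K^N_p}\le\frac12\m(T^E_pg^N)$. Let $\Lambda$ be the vertical part of the derivative $H$. The identity $H\circ T^Eg^N=T\hat g^N\circ H$ gives $\sup\norm\Lambda\le\frac12\sup\norm\Lambda+C$, where $C$ is locally uniform in the $C^2$ topology. Since $\Lambda$ is continuous, $\sup\norm{\Lambda}\le2C$.
\end{proof}

Let $\Lip_L$ be the set of $f\in\PH^2$ for which $E^u$ is $L$-Lipschitz along $E^c$. A \textbf{leaf} is a $C^1$ immersion $\iota:V\to M$ with tangent bundle $E^{cu}$, where $V$ has no boundary, may be disconnected, and is complete in the pulled back metric. There is $\rho_1>0$, locally uniform in $f$, such that $\iota$ sends each $\rho_1$-ball of $V$ to a graph of small slope over $E^{cu}$. We call these balls \textbf{plaques}. In a plaque, the distances in $V$ and in $M$ agree up to a factor $2$.

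Although $\Gamma_f$ is only a H\"older graph, for $f\in\Lip_L$ it attracts as a smooth normally attracting manifold would.

\begin{Lemm}\label{l.attract}
Given $f_0\in\PH^2$ and $L$, there are a $C^2$ neighborhood $\mathcal V$ of $f_0$ and constants $C,\rho_0>0$ and $\lambda<1$ such that the following holds for $f\in\mathcal V\cap\Lip_L$.
\begin{itemize}
\item[(a)] If $w\in G$, $p\in M$ and $\rho=d(w,\sigma_f(p))\le\rho_0$, there is $p'\in M$ such that
$$d\bigl(\hat f^nw,\sigma_f(f^np')\bigr)\le C\lambda^n\rho\qquad(n\ge0).$$
\item[(b)] If $p=\iota(b)$ lies on a leaf, we can take $p'=\iota(b')$ with $d_V(b,b')\le C\rho$.
\item[(c)] For every leaf $\iota$, the map $\sigma_f\circ\iota$ is $C$-Lipschitz.
\end{itemize}
\end{Lemm}

\begin{proof}
Let $q=\pi w$ and let $D$ be the local stable disk of $q$. We first join $p$ to $D$ by center and unstable arcs.

Given $x$ near $q$, let $x^*$ be a nearest point of $D$ and $t=d(x,x^*)$. Write $\exp_x^{-1}x^*=v^u+v^c+v^s$. Extend $v^c$ and $v^u$ to continuous vector fields in $E^c$ and $E^u$, by projecting constant fields in the exponential chart. By Peano's theorem we can follow first one field and then the other for unit time. This path has length at most $Ct$. If $\mathcal V$ and $\rho_0$ are small, the bundles are almost constant in the chart, and the endpoint is within $t/4$ of $\exp_x(v^u+v^c)$. As $D$ is tangent to $E^s$ and contains $x^*$, it also passes within $t/4$ of that point. Thus the distance to $D$ has been halved.

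Repeating this from $x=p$ gives a path of total length at most $C\rho$ that converges to a point $p'\in D$. By hypothesis and Lemma~\ref{l.psw}, $\sigma_f$ is uniformly Lipschitz on all its arcs, and $\sigma_f$ is continuous. Hence $d(\sigma_f(p),\sigma_f(p'))\le C\rho$, and so $d(w,\sigma_f(p'))\le C\rho$.

Since $p'\in D$, we have $t_n=d(f^nq,f^np')\le C\lambda^n\rho$ for a uniform $\lambda<1$. Translate $\hat f^nw$ to the fiber over $f^np'$ by parallel transport, and let $s_n$ be its distance there from $\sigma_f(f^np')$. Some fixed iterate $\hat f^N$ is uniformly Lipschitz and contracts the fibers by $1/2$ on a uniform neighborhood of $\Gamma_f$. Thus $s_{n+N}\le\frac12s_n+Ct_n$ as long as $s_n$ and $t_n$ are small. For small $\rho_0$ they stay small, and (a) follows after increasing $\lambda<1$.

The two vector fields are tangent to any leaf, so Peano's theorem can be applied inside the leaf. This gives (b). For (c), let $p$ and $q$ be nearby points of one plaque. The plaque meets $D$ only at $q$, so $p'=q$ and $d(\sigma_f(p),\sigma_f(q))\le Cd(p,q)$.
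\end{proof}

Shrink $\mathcal V$ so that $d(\sigma_f,\sigma_g)\le\rho_0$ for all $f,g\in\mathcal V$.

\begin{Lemm}\label{l.stable}
There are $C$ and $\lambda<1$ with the following property. Let $f\in\mathcal V$, $g\in\mathcal V\cap\Lip_L$ and $p\in M$. Put $w_j=\sigma_f(f^{-j}p)$ and $\eps_j=d(\hat fw_j,\hat gw_j)$. Then
$$\dist(\sigma_f(p),\Gamma_g)\le C\sum_{j\ge1}\lambda^j\eps_j .$$
\end{Lemm}

\begin{proof}
Let $e_j=\dist(w_j,\Gamma_g)\le\rho_0$. By Lemma~\ref{l.attract} applied to $g$, there is a uniform $N$ with $\dist(\hat g^Nw_{j+N},\Gamma_g)\le\frac12e_{j+N}$. Since $\hat g$ is uniformly Lipschitz and $\hat f w_{j+1}=w_j$,
$$e_j\le\tfrac12e_{j+N}+C(\eps_{j+1}+\dots+\eps_{j+N}).$$
Iterate this inequality and take $\lambda=2^{-1/N}$.
\end{proof}

The estimate is linear in the perturbation, whereas the usual estimate for $d(\sigma_f(p),\sigma_g(p))$ is only H\"older. This is what will let us separate the direct effect of a perturbation from the effect of its recurrence.

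\section{Necessity of Bunching: Proof of Theorem A}\label{s.necessity}

\begin{Prop}\label{p.main}
Let $\mathcal U\subset\PH^2$ be open. Suppose that for some $L$ the set $\mathcal D$ of diffeomorphisms in $\Lip_L$ with countably many periodic points is dense in $\mathcal U$. Then every $f_0\in\mathcal U$ is bunched.
\end{Prop}

We cannot follow a center curve through a perturbation, so we follow a covector instead. Call $\zeta\in T_w^*G$ a \textbf{normal} to $\Gamma_f$ at $w\in\Gamma_f$ if $\zeta=d\Phi(w)$ for a $C^1$ function $\Phi$ whose restriction to $\Gamma_f$ has a local maximum at $w$. The device of touching a rough function by a smooth one comes from viscosity solutions \cite{CL}. The map $\hat f$ carries normals to normals. We write $\zeta^V$ for the restriction of $\zeta$ to $\Ver_w$.

\begin{Lemm}\label{l.normal}
Let $f\in\Lip_L$ and let $\zeta$ be a normal to $\Gamma_f$ at $w$. If $u\in T_wG$ and $T\pi(u)\in E^c$, then
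\begin{equation}\label{e.normal}
\abs{\zeta(u)}\le(L+1)\,\abs u\,\abs{\zeta^V}.
\end{equation}
\end{Lemm}

\begin{proof}
Take a center arc $\gamma$ with $\gamma'(0)=T\pi(u)$. The difference quotients of $\sigma_f\circ\gamma$ as $t\downarrow0$ have a limit point $u^+$. It satisfies $T\pi(u^+)=T\pi(u)$, $\abs{u^+}\le L\abs u$ and $\zeta(u^+)\le0$. Since $u-u^+$ is vertical, $\zeta(u)\le\zeta(u-u^+)\le(L+1)\abs u\abs{\zeta^V}$. The same holds for $-u$.
\end{proof}

\begin{Lemm}\label{l.dense}
Suppose that $f\in\PH^2$ has countably many periodic points. The covectors $\zeta^V$, where $\zeta$ is a normal to $\Gamma_f$ over a nonperiodic point, are dense in the bundle $\Ver^*$ over $\Gamma_f$.
\end{Lemm}

\begin{proof}
Use a fibered chart $(x,X)$ of $G$ centered at a given point of $\Gamma_f$, in which $\Gamma_f$ is the graph of a continuous function $s$. Fix a linear form $\xi$ in $X$ and a small closed ball about $x=0$. For a linear form $\ell$ in $x$ with $\abs\ell\le1$, put
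$$\Phi(x,X)=\xi(X)-a\abs x^2-\ell(x).$$
If $a$ is large, the maximum of $\Phi(x,s(x))$ over the ball is attained at an interior point. There $d\Phi$ is a normal with vertical part $\xi$.

By Lemma~\ref{l.psw}, $s$ is differentiable along unstable arcs. So if a given $x$ is an interior maximum point, the restriction of $\ell$ to $E^u_x$ is determined. Thus the forms $\ell$ that yield a periodic maximum point lie in countably many proper affine subspaces, and we can avoid them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.main}]
Fix $f_0\in\mathcal U$. We may assume that $\mathcal U$ lies in the neighborhood $\mathcal V$ of Section~\ref{s.attractor}. Choose a neighborhood $\mathcal U'$ of $f_0$ and a $C^2$ neighborhood $\mathcal N$ of the identity such that $f\circ\phi\in\mathcal U$ for $f\in\mathcal U'$ and $\phi\in\mathcal N$.

For $z\in M$, $v\in E^c_z$ and $\xi\in\Ver^*_{\sigma_f(z)}$, put $v_j=Tf^j(v)$ and $\xi_j=\xi\circ(K^j_z)^{-1}$. We will find a constant $A$ such that, for all $f\in\mathcal D\cap\mathcal U'$, all $z,v,\xi$ and all $N\ge1$,
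\begin{equation}\label{e.sum}
\sum_{j=0}^{N-1}\abs{\xi_j}\abs{v_j}\le A\,\abs{\xi_N}\abs{v_N}.
\end{equation}
By continuity and Lemma~\ref{l.dense}, we may assume that $v\neq0$, that $z$ is not periodic, and that $\xi=\zeta^V$ for a normal $\zeta$ to $\Gamma_f$. Fix these data and $N$, and put $z_j=f^jz$ and $w_j=\sigma_f(z_j)$.

\smallskip
\emph{Step 1: the perturbation.} For $0\le j<N$ choose a unit vector $B_j\in\Ver_{w_j}$ with $\xi_j(B_j)=\abs{\xi_j}$. View it as a linear map $E^u_{z_j}\to E^{cs}_{z_j}$, extended by zero on $E^{cs}_{z_j}$. Choose a linear form $\alpha_j$ on $T_{z_j}M$ that vanishes on $E^u$ and has $\alpha_j(v_j)=\abs{v_j}$ and $\norm{\alpha_j}\le C$. Let $\beta$ be a smooth function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For small $\delta$ the $\delta$-balls about $z_0,\dots,z_{N-1}$ are disjoint. Define $\phi_\delta$ in the exponential chart at $z_j$ by
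$$\phi_\delta(x)=x+\eps\,\beta(\abs x/\delta)\,\alpha_j(x)\,B_jx,$$
and let it be the identity outside the balls.

The distance from $\phi_\delta$ to the identity is at most $C\eps\delta$ in $C^1$ and at most $C\eps$ in $C^2$, where $C$ depends only on $\mathcal V$. So we can fix $\eps>0$, depending only on $\mathcal V$ and $\mathcal N$, such that $\phi_\delta\in\mathcal N$. The map $\hat\phi_\delta$ fixes $w_j$, and its derivative there is
$$J_j(u)=u+\eps\,\alpha_j(T\pi(u))\,B_j ,$$
which does not depend on $\delta$. Choose $g_\delta\in\mathcal D\cap\mathcal U$ within $C^2$ distance $\delta^2$ of $f\circ\phi_\delta$.

\smallskip
\emph{Step 2: the normal persists.} We claim that, as $\delta\to0$, there are normals $\zeta^\delta$ to $\Gamma_{g_\delta}$ at points $w^\delta$ such that
\begin{equation}\label{e.persist}
d(w^\delta,w_0)=o(\delta),\qquad\zeta^\delta\to\zeta .
\end{equation}
We have $d(\hat f,\hat g_\delta)\le C\delta$ everywhere, and $d(\hat f,\hat g_\delta)\le C\delta^2$ over the complement of the balls. Fix $m$. As $z$ is not periodic, for small $\delta$ the first $m$ backward iterates of any point $O(\delta)$-close to $z$, under $f$ or under $g_\delta$, lie outside the balls. For such a point the sum in Lemma~\ref{l.stable} is at most $C(\delta^2+\lambda^m\delta)$. Since $m$ is arbitrary, the sum is $o(\delta)$. Both $f$ and $g_\delta$ belong to $\Lip_L$, so the lemma applies with their roles in either order. We conclude that
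\begin{itemize}
\item[(i)] $\dist(w_0,\Gamma_{g_\delta})=o(\delta)$;
\item[(ii)] the points of $\Gamma_{g_\delta}$ at distance $O(\delta)$ from $w_0$ are uniformly $o(\delta)$-close to $\Gamma_f$.
\end{itemize}

Take a chart of $G$ centered at $w_0$, and a $C^1$ function $\Phi$ with $\Phi(w_0)=0$, $d\Phi(w_0)=\zeta$ and $\Phi\le0$ on $\Gamma_f$ near $w_0$. Let $w^\delta$ maximize $\Phi(w)-\abs w^2/\delta$ on $\Gamma_{g_\delta}\cap\{\abs w\le\delta\}$. By (i) the maximum is at least $-o(\delta)$, and by (ii) we have $\Phi(w^\delta)\le o(\delta)$. Hence $\abs{w^\delta}^2/\delta=o(\delta)$, that is, $\abs{w^\delta}=o(\delta)$. The maximum is therefore interior, and $\zeta^\delta=d\Phi(w^\delta)-2\langle w^\delta,\cdot\,\rangle/\delta$ is a normal satisfying \eqref{e.persist}.

\smallskip
\emph{Step 3: comparison at time $N$.} The maps $\hat g_\delta$ are uniformly Lipschitz, and $d(\hat g_\delta w_j,w_{j+1})\le C\delta^2$ for $0\le j<N$. So $d(\hat g_\delta^jw^\delta,w_j)=o(\delta)$ for $j\le N$. On the ball of radius $\delta/2$ about $z_j$, the map $\phi_\delta$ is a quadratic map independent of $\delta$. It follows that the derivative of $\hat g_\delta$ at $\hat g_\delta^jw^\delta$ tends to $T_{w_j}\hat f\circ J_j$.

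Push $\zeta^\delta$ forward by $\hat g_\delta^N$. The resulting normals converge to
$$\zeta'_N=\zeta\circ\bigl(T\hat f\,J_{N-1}\cdots T\hat f\,J_0\bigr)^{-1}.$$
Since $E^c(g_\delta)\to E^c(f)$, inequality \eqref{e.normal} passes to the limit and holds for $\zeta'_N$. It also holds for the normal $\zeta_N=\zeta\circ(T\hat f^N)^{-1}$. Each $J_j$ is the identity on vertical vectors, so both covectors have vertical part $\xi_N$.

Let $u$ be the horizontal lift of $v_N$ at $w_N$. From $J_j^{-1}=I-\eps\,\alpha_j(T\pi(\cdot))B_j$ we get
$$\bigl(T\hat f\,J_{N-1}\cdots T\hat f\,J_0\bigr)^{-1}u=(T\hat f^{N})^{-1}u-\eps\sum_{j<N}\abs{v_j}\,(K^j_z)^{-1}B_j .$$
Applying $\zeta$ gives
$$\eps\sum_{j<N}\abs{\xi_j}\abs{v_j}=\zeta_N(u)-\zeta'_N(u)\le2(L+1)\abs{\xi_N}\abs{v_N}.$$
This is \eqref{e.sum}, with $A=2(L+1)/\eps$.

\smallskip
\emph{Step 4: exponential growth.} For each $N$, \eqref{e.sum} is a closed condition on $f$, so it holds for $f_0$. Call its left side $S_N$. Then $S_{N+1}\ge(1+1/A)S_N$, and hence
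$$\abs{\xi_N}\abs{v_N}\ge A^{-1}(1+1/A)^{N-1}\abs\xi\abs v .$$
Choose nonzero $\xi$ and $v$ with $\abs\xi=\norm{K^N_z}\abs{\xi_N}$ and $\abs{v_N}=\m(T^c_zf_0^N)\abs v$. We obtain $\norm{K^N_z}/\m(T^c_zf_0^N)\le A(1+1/A)^{1-N}$ for every $z$. Thus $f_0$ is bunched.
\end{proof}

\begin{proof}[Proof of Theorem A]
The logarithms $a_N$ of the ratios in \eqref{e.bunch} form a continuous subadditive sequence, and $\frac1N\int a_N\,d\mu\to\Delta(\mu)$. For such a sequence, $\lim\frac1N\max a_N$ equals the largest of these limits over the ergodic measures, and the largest is attained \cite{SS}, \cite[Appendix A]{Mo}. So (a) and (b) are equivalent. Lemma~\ref{l.psw} shows that (a) implies (c). Clearly (c) implies (d), and (d) implies (e).

By the Kupka--Smale theorem, the diffeomorphisms with countably many periodic points contain a residual set $\mathcal K\subset\PH^2$. So (d) implies (a), by Proposition~\ref{p.main}.

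For $L\in\mathbb N$ let $\mathcal C_L$ be the closure of $\mathcal K\cap\Lip_L$ in $\PH^2$. The boundary of a closed set is nowhere dense, so $\mathcal K\setminus\bigcup_L\partial\mathcal C_L$ is residual. If $f$ belongs to this set and satisfies (e), then it lies in the interior of some $\mathcal C_L$. Proposition~\ref{p.main} shows that $f$ is bunched.
\end{proof}

\section{Smoother Perturbations: Proof of Theorem B}\label{s.smooth}

The perturbations $\phi_\delta$ are not small in the $C^3$ topology. We replace them by one much weaker perturbation, whose effect is amplified exponentially when $\Delta(\mu)>0$. The next lemma is standard. It is used again in Section~\ref{s.taylor}.

\begin{Lemm}\label{l.product}
Let $A$ be a continuous invertible linear cocycle over a homeomorphism $h$ of $M$, with top exponent $\lambda$ for an ergodic measure $\mu$. For almost every $p$ and every $\eps>0$ there are $C,\tau>0$ such that, if $\norm{\tilde A_i-A_{h^ip}}\le\tau$ for $i<n$, then
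$$\norm{\tilde A_{n-1}\cdots\tilde A_j}\le Ce^{\lambda(n-j)+\eps n}\qquad(0\le j\le n).$$
\end{Lemm}

\begin{proof}
Choose $N$ such that $\varphi=\frac1N\log\norm{A^N}$ has $\int\varphi\,d\mu\le\lambda+\eps/3$. For small $\tau$, a product of $N$ consecutive factors starting with $\tilde A_i$ has norm at most $\exp N(\varphi(h^ip)+\eps/3)$. Cut the whole product into such blocks in each of the $N$ possible ways, and average. This bounds the logarithm of its norm by $C+\sum_{i=j}^{n-1}(\varphi(h^ip)+\eps/3)$. Now apply Birkhoff's theorem.
\end{proof}

When the lemma is applied along a nearby orbit, we identify nearby fibers by almost isometries. We also use two classical results.

The first is the stable manifold theorem \cite{R}. Let $f$ be $C^2$, let $\mu$ be ergodic, and let $-\chi<0$ not be an exponent of $\mu$. Through almost every $x$ there is a $C^1$ disk $W$, tangent at $x$ to the sum of the Oseledets spaces with exponents less than $-\chi$, such that
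\begin{equation}\label{e.pesin}
d(f^ny,f^ny')\le Ce^{-\chi n}d(y,y')\qquad(y,y'\in W,\ n\ge0).
\end{equation}

The second is the persistence of normally hyperbolic leaf immersions \cite[Theorems 6.1 and 6.8]{HPS}. Let $\iota:V\to M$ be a leaf, with $f\circ\iota=\iota\circ\bar f$ for a diffeomorphism $\bar f$ of $V$. Every $g$ that is $C^1$ close to $f$ has a leaf $\iota_g:V\to M$ with $g\circ\iota_g=\iota_g\circ\bar g$. As $g\to f$, we have $\iota_g\to\iota$ uniformly in $C^1$, and $\bar g\to\bar f$ uniformly.

\begin{proof}[Proof of Theorem B]
Remove from $\PH^r$ the boundaries of the closures of the sets $\Lip_L\cap\PH^r$, $L\in\mathbb N$. Suppose that $f$ is in the remaining residual set and that $f\in\Lip_L$. Then $\Lip_L$ is dense in a $C^r$ neighborhood of $f$. We assume that $E^{cu}$ is weakly integrable and that $\Delta(\mu)>0$, and derive a contradiction.

Put $\omega=\lambda^u_{\min}-\lambda^c_{\max}>0$, so that $-\omega$ is the top exponent of $K$. Since $\Delta(\mu)>0$, we can choose $\chi$ with $\omega<\chi<-\lambda^c_{\min}$ such that $-\chi$ is not an exponent. Fix a typical point $x$ and a small disk $W$ as in \eqref{e.pesin}. The space $T_xW$ contains $E^s_x$ and a nonzero center vector.

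Take a leaf through $x$, and let $\iota:V\to M$ be the disjoint union of all its iterates. The plaque through $x$ is transverse to $W$ and meets it in a manifold of positive dimension. Choose a compact arc $\gamma$ in this intersection, close to $x$ and free of periodic points. This is possible because $W$ contains at most one periodic point.

\smallskip
\emph{Step 1: a linearizing coordinate.} Fix $0<\eps<\min(\omega/3,\chi-\omega)$. Let $\hat x_n=\sigma_f(f^nx)$, and let $\widehat W$ be a small disk about $\hat x_0$ in $\pi^{-1}W$. As in the proof of Lemma~\ref{l.attract}(a), the forward orbits of $\widehat W$ stay as close as we like to that of $\hat x_0$.

For a unit vector $u$ tangent to $\widehat W$, the horizontal part of $T\hat f^nu$ is $O(e^{-\chi n})$. Its vertical part $u_n$ therefore satisfies $u_{n+1}=\tilde K_nu_n+O(e^{-\chi n})$, with $\tilde K_n$ close to $K_{f^nx}$. Since $\chi>\omega$, Lemma~\ref{l.product} gives
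$$\norm{T\hat f^n|_{T\widehat W}}\le Ce^{(-\omega+\eps)n}.$$

Apply Oseledets' theorem to $T\hat f$. The Oseledets space of exponent $-\omega$ at $\hat x_0$ contains a nonzero vertical vector. Choose a covector $\zeta_0$ that is nonzero on this vector and vanishes on the other Oseledets spaces. Then $\zeta_n=\zeta_0\circ(T\hat f^n)^{-1}$ satisfies $\abs{\zeta_n}\le Ce^{(\omega+\eps)n}$. On $\widehat W$ put
$$\Psi_n=\zeta_n\circ\exp_{\hat x_n}^{-1}\circ\hat f^n .$$
The map $\hat f$ is $C^2$, so its nonlinear part in these charts has derivative $O(t)$ at distance $t$ from the origin. Hence
$$\norm{\Psi_{n+1}-\Psi_n}_{C^1}\le Ce^{(\omega+\eps)n}e^{2(-\omega+\eps)n}=Ce^{(-\omega+3\eps)n}.$$
So $\Psi_n$ converges in $C^1$ to a function $\Psi$, and $d\Psi(\hat x_0)$ is the restriction of $\zeta_0$. Taking $\gamma$ close enough to $x$, we may assume that $\sigma_f(\gamma)$ is interior to $\widehat W$ and that the vertical part of $d\Psi$ has norm at least $c_0>0$ on $\sigma_f(\gamma)$.

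For $w,w'\in\widehat W$ and all $n$ we have
\begin{equation}\label{e.psi}
\abs{\Psi(w)-\Psi(w')}\le Ce^{(\omega+\eps)n}\,d(\hat f^nw,\hat f^nw')+Ce^{(-\omega+3\eps)n}.
\end{equation}
Two points of a plaque whose forward orbits stay close remain in a common plaque. So for $y\in\gamma$, \eqref{e.pesin} and Lemma~\ref{l.attract}(c) give $d(\sigma_f(f^ny),\hat x_n)\le Ce^{-\chi n}$. Letting $n\to\infty$ in \eqref{e.psi}, we find
\begin{equation}\label{e.const}
\Psi(\sigma_f(y))=\Psi(\sigma_f(x))\qquad(y\in\gamma).
\end{equation}

\smallskip
\emph{Step 2: the perturbation.} Let $n$ be large, and put $\delta=n^{-2}$ and $\eta=e^{-\sqrt n}$. There is $y=y(n)\in\gamma$ with
\begin{equation}\label{e.avoid}
d(f^jx,y)>3\delta\quad(\abs j\le n),\qquad d(f^jy,y)>3\delta\quad(1\le j\le n).
\end{equation}
To see this, take $n^2/C$ points of $\gamma$ that are mutually $10\delta$ apart. Each $j$ in the first condition excludes at most one of them. For $j$ beyond a fixed $j_0$, the map $f^j$ is $\frac13$-Lipschitz on $W$, so each such $j$ in the second condition also excludes at most one. The values $j\le j_0$ exclude none when $n$ is large, because $\gamma$ is compact and has no periodic point. For the same reason, for any fixed $m$ and all large $n$, we have $d(f^{-j}y,y)>3\delta$ for $1\le j\le m$.

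Choose a unit vector $B\in\Ver_{\sigma_f(y)}$ with $d\Psi(B)\ge c_0$, and view it as a linear map as before. In the exponential chart at $y$ put
$$\phi(v)=v+\eta\,\beta(\abs v/\delta)\,Bv ,$$
and extend $\phi$ by the identity. Then $\phi$ is $C\eta$-close to the identity in $C^1$, and tends to it in $C^\infty$ as $n\to\infty$. The plane $\tilde w=\hat\phi(\sigma_f(y))$ is the graph of $\eta B$. By \eqref{e.const},
\begin{equation}\label{e.gap}
\Psi(\tilde w)-\Psi(\sigma_f(x))\ge c_0\eta/2 .
\end{equation}
Choose $g\in\Lip_L$ within $C^2$ distance $e^{-n^2}$ of $\phi\circ f$.

\smallskip
\emph{Step 3: the perturbed leaf.} We need Lemma~\ref{l.stable} inside the leaves. For $b\in V$ put
$$e(b)=\min\{d(\sigma_f\iota(b),\sigma_g\iota_g(b')):d_V(b,b')\le\rho_1\}.$$
As $n\to\infty$, both $e(b)$ and the distance from $b$ to a minimizing $b'$ tend to $0$ uniformly in $b$. Take $N$ as in the proof of Lemma~\ref{l.stable}. Lemma~\ref{l.attract}(a,b), applied to $g$, gives $b''$ near $b'$ with
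$$d\bigl(\hat g^N\sigma_f\iota(b),\sigma_g\iota_g(\bar g^Nb'')\bigr)\le e(b)/2 .$$
For large $n$, the point $\bar g^Nb''$ lies within $\rho_1$ of $\bar f^Nb$. The proof of Lemma~\ref{l.stable} now applies unchanged, and gives $e(b)\le C\sum_j\lambda^j\eps_j$, with $\eps_j$ computed for $p=\iota(b)$.

Use this at $p=x$ and at $p=f^{-1}y$. In both cases $\eps_j\le C\eta$ for all $j$. By Step 2, for any fixed $m$ and large $n$ we also have $\eps_j\le Ce^{-n^2}$ for $j\le m$. So $e(b)=o(\eta)$. In the second case, apply $\hat g$ once. We obtain points $w_x,w_y\in\Gamma_g$, lying over a common plaque of $\iota_g$, with
\begin{equation}\label{e.points}
d(w_x,\sigma_f(x))=o(\eta),\qquad d(w_y,\tilde w)=o(\eta).
\end{equation}
This plaque is uniformly transverse to $W$, and $x,y\in W$. So we can move the two base points by $o(\eta)$ inside the plaque until they lie in $W$. By Lemma~\ref{l.attract}(c), \eqref{e.points} is preserved. Now $w_x,w_y\in\widehat W$.

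\smallskip
\emph{Step 4: the contradiction.} By \eqref{e.pesin} and \eqref{e.avoid}, the first $n$ forward $f$-iterates of $\pi w_x$ and $\pi w_y$ avoid the support of $\phi$. Hence $d(\hat g^jw,\hat f^jw)\le C^ne^{-n^2}$ for $j\le n$ and $w=w_x,w_y$. In particular, the $g$-orbits of the two base points stay in common plaques of $\iota_g$ up to time $n$, when they are $O(e^{-\chi n})$ apart.

Lemma~\ref{l.attract}(c), applied to $g$, gives $d(\hat g^nw_x,\hat g^nw_y)\le Ce^{-\chi n}$. The same bound then holds with $\hat f$ in place of $\hat g$. By \eqref{e.psi}, $\abs{\Psi(w_x)-\Psi(w_y)}$ is exponentially small in $n$. But by \eqref{e.gap} and \eqref{e.points} it is at least $c_0e^{-\sqrt n}/4$ for large $n$. This is a contradiction.
\end{proof}

\section{Taylor Expansions of an Invariant Section: Proof of Theorem C}\label{s.taylor}

We solve the invariance equation formally along one backward orbit, as in the theory of nonstationary normal forms \cite{GK,KS}. Resonances cause no difficulty, because we ask only that the solution grow subexponentially.

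Put $\omega=\lambda^R_{\min}-\lambda^S_{\max}>0$ and $\chi=\max(0,-\lambda^E_{\min})$, so that $r\chi<\omega$. Define $K$ on $L(R,S)$ as in Section~\ref{s.attractor}. Its top exponent is $-\omega$.

Fix a typical point $p$ and let $p_j=f^{-j}p$. To $x\in T_{p_j}M$ and $X\in L(R_{p_j},S_{p_j})$ associate the plane $T_x\exp_{p_j}(\operatorname{graph}X)$. In these charts, $R$ is given by an equicontinuous family of functions $s_j(x)$ with $s_j(0)=0$. Invariance reads
\begin{equation}\label{e.inv}
s_j(x)=F_j\bigl(x,s_{j+1}(h_jx)\bigr).
\end{equation}
Here $h_j$ represents $f^{-1}$, and $F_j(x,X)$ is the fiber coordinate of the image under $Tf$ of the plane $(h_jx,X)$. These maps fix the origin and are defined on balls of a fixed radius. Their derivatives up to order $k$ are uniformly bounded and equicontinuous, and $\partial_XF_j(0,0)=K_{p_{j+1}}$.

\begin{Lemm}\label{l.formal}
For almost every $p$ there are polynomials $P_j$, $j\ge0$, of degree at most $k$ and with $P_j(0)=0$, whose coefficients grow subexponentially in $j$, such that
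$$Q_j(x)=F_j\bigl(x,P_{j+1}(h_jx)\bigr)-P_j(x)$$
has zero $k$-jet at $0$.
\end{Lemm}

\begin{proof}
We argue by induction on the degree $d$. The homogeneous parts of degree $d$ must satisfy
$$P^{(d)}_j=\mathcal KP^{(d)}_{j+1}+B_j,\qquad\text{where }\ \mathcal KP=K\circ P\circ Tf^{-1}.$$
The term $B_j$ is a polynomial in bounded quantities and in the coefficients of lower degree, so it grows subexponentially.

The cocycle $\mathcal K$ is continuous and invertible. At almost every $p$, the projections onto its Oseledets spaces grow subexponentially along the orbit. Moreover, on the space of exponent $\lambda$, the norm of $\mathcal K^n$ at $p_i$ is at most $C_\eps e^{\lambda n+\eps(\abs n+i)}$, for all $n\in\mathbb Z$, $i\ge0$ and $\eps>0$ \cite{BP}. So we may treat each Oseledets component separately, and put
$$P^{(d)}_j=\sum_{i\ge j}\mathcal K^{i-j}B_i\quad\text{if }\lambda<0,\qquad
P^{(d)}_j=-\sum_{0\le i<j}\mathcal K^{i-j}B_i\quad\text{if }\lambda\ge0 .$$
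Both formulas solve the equation and grow subexponentially.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $P$ be the plane field given by $P_0$. Fix $\eps>0$ with $r(\chi+2\eps)+2\eps<\omega$. For small $c>0$, Lemma~\ref{l.formal} and Taylor's theorem give
\begin{equation}\label{e.rem}
\abs{Q_j(x)}\le Ce^{\eps j}\abs x^r\qquad\text{if }\abs x\le ce^{-\eps j}.
\end{equation}
Also $Q_j(x)=o(\abs x^r)$ for each fixed $j$.

Join $p$ to $q$ by a path tangent to $E$ of small length $\delta\le2d_E(p,q)$. Apply Lemma~\ref{l.product} to $T^Ef^{-1}$. It shows that the $j$th backward iterate of the path has length at most $C_1e^{(\chi+\eps)j}\delta$, as long as the earlier iterates are shorter than $c$. Let $n$ be the largest integer with $C_1e^{(\chi+2\eps)n}\delta\le c$. By induction, the coordinates $x_j$ of $f^{-j}q$ satisfy
$$\abs{x_j}\le C_1e^{(\chi+\eps)j}\delta\le ce^{-\eps j}\qquad(j\le n).$$

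Put $D_j=s_j(x_j)-P_j(x_j)$. By \eqref{e.inv},
$$D_j=\tilde K_jD_{j+1}+Q_j(x_j)\qquad(j<n),$$
where $\tilde K_j$ is the average of $\partial_XF_j(x_j,\cdot)$ over the segment from $P_{j+1}(x_{j+1})$ to $s_{j+1}(x_{j+1})$. If $c$ is small, both endpoints are uniformly small. Thus $D_n$ is bounded, and $\tilde K_j$ is as close as we like to $K_{p_{j+1}}$. Lemma~\ref{l.product}, applied to the adjoint cocycle over $f^{-1}$, gives $\norm{\tilde K_0\cdots\tilde K_{j-1}}\le Ce^{(-\omega+\eps)j}$. Therefore
$$\abs{D_0}\le C\sum_{j<n}e^{(-\omega+\eps)j}\abs{Q_j(x_j)}+Ce^{(-\omega+\eps)n}.$$

The last term is $O(\delta^{(\omega-\eps)/(\chi+2\eps)})$, which is $o(\delta^r)$. Each fixed term of the sum is $o(\delta^r)$. By \eqref{e.rem}, the $j$th term is at most $Ce^{(-\omega+2\eps+r(\chi+\eps))j}\delta^r$, and these bounds are summable. Dominated convergence gives $D_0=o(\delta^r)$.
\end{proof}

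\section{Sharpness of the Order of Expansion}\label{s.sharp}

Let $A_0=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with expanding and contracting eigenvectors $e^+$ and $e^-$ whose first coordinates equal $1$. Given integers $i>j\ge1$, let $A=A_0^i$ and $B=A_0^j$, with leading eigenvalues $a>b$. Define a volume preserving diffeomorphism of $(\mathbb T^2)^3$ by
$$f(x,y,z)=\bigl(Ax,\;By,\;Bz+\sin 2\pi(x_1+y_1)\,e^+\bigr).$$
It is partially hyperbolic, with $E^c$ tangent to the $(y,z)$ tori. For every measure, $\lambda^u_{\min}=\log a$ and $\lambda^c_{\max}=-\lambda^c_{\min}=\log b$. So for $R=E^u$ and $E=E^c$, condition \eqref{e.order} reads $r<\theta$, where $\theta=i/j-1$ can be any positive rational number.

\begin{Prop}
For this diffeomorphism, the conclusion of Theorem C with $r=\theta$ fails at every point.
\end{Prop}

\begin{proof}
The bundle $E^u$ is spanned by $(e^+,0,\psi e^+)$, where invariance gives
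$$\psi(x,y)=\frac{2\pi}{b}\sum_{n\ge1}(b/a)^n\cos2\pi\bigl((A^{-n}x)_1+(B^{-n}y)_1\bigr).$$
On the center line $t\mapsto(x,y+te^-,z)$ this is a Weierstrass function,
$$\psi(t)=\frac{2\pi}b\sum_{n\ge1}b^{-n\theta}\cos(2\pi b^nt+\alpha_n).$$
We use the classical test for such series. Let $\Theta$ be a Schwartz function whose Fourier transform is supported in $(1/b,b)$ and is nonzero at $1$. Then $\abs{\int\psi(b^{-n}t)\Theta(t)\,dt}$ is a nonzero constant times $b^{-n\theta}$.

If the conclusion of Theorem C held, then $\psi(t)$ would differ from a polynomial of degree at most $\theta$ by $o(\abs t^\theta)$ as $t\to0$. The difference would be $O(\abs t^\theta)$ on all of $\mathbb R$, since $\psi$ is bounded. All moments of $\Theta$ vanish, so the integral would be $o(b^{-n\theta})$, a contradiction.
\end{proof}

\begin{Rmk}
We do not know whether Theorem A holds in full in the $C^r$ topology for $r\ge3$. Theorem B leaves two questions.
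\begin{itemize}
\item[(a)] Can weak integrability be dropped? It is used to carry a center arc through a perturbation with an error much smaller than the perturbation.
\item[(b)] Does the conclusion hold when $\max_\mu\Delta(\mu)=0$? In the $C^2$ topology this case is handled by changing the $2$-jet by a definite amount at arbitrarily many points of one orbit, and our construction of such a change is not $C^3$ small.
\end{itemize}
\end{Rmk}

\end{document}
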